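\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\title{Crystals of categorical actions on highest weight categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cont}{\operatorname{cont}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\begin{document}
\begin{abstract}
Losev proved that the crystal of a highest weight $\sl_2$-categorification is given by
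the signature rule. We show that four of his five axioms can be dropped: if the functors
preserve standard filtrations, then the labels are canonically sequences of signs and the
signature rule holds. We then consider actions of simply laced Kac--Moody algebras with
weights bounded above and with $E_i,F_i$ transposed on the standard objects. We prove that
every such crystal, together with its labels, is a disjoint union of tensor products of
minuscule crystals or of Fock space crystals.
\end{abstract}
\maketitle

\section{Introduction}
A categorical $\sl_2$-action in the sense of Chuang and Rouquier, \cite{CR}, turns the set
of simple objects into a crystal. Many categories with such an action are highest weight.
Their simples then have labels, and one wants to know how the crystal operators act on
the labels.

Losev, \cite[Theorem 5.1]{L1}, showed that the answer is the signature rule, provided five
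axioms hold. The first one, (HWC0), says that $E$ and $F$ preserve the standardly filtered
objects. The others, (HWC1)--(HWC4), postulate the combinatorics. They require a partition
of the labels into copies of $\{+,-\}^n$, prescribe the standard factors of
$E\Delta(\lambda)$ and $F\Delta(\lambda)$, and relate the order of the signs to the highest
weight order. Later work keeps postulates of this kind. In \cite{L2} the poset carries a
hierarchy structure. Losev and Webster, \cite{LW}, prove that a tensor product
categorification has the tensor product crystal. They allow standardly stratified
categories, which we do not consider, but the poset and the multiplicities are part of
their definition. The same is true in \cite{BLW}.

The goal of this paper is to deduce the combinatorics from the action. Our main result,
Theorem \ref{Thm:main}, says that (HWC0) alone implies the signature rule, for a canonical
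labeling by sequences of signs. No duality is assumed. The theorem covers actions for which
(HWC2) is false and for which there is no filtration by basic categorifications as in
\cite{L2}.

It is observed in \cite{L1} that descriptions by addable and removable boxes form a fairly
general pattern. Our second result, Theorem \ref{Thm:KM}, explains this. Let an arbitrary
Kac--Moody algebra act, preserving standard filtrations and with weights bounded above.
Suppose that $E_i,F_i$ have transposed matrices in the basis of standard objects, which is
automatic in the presence of a duality. Then the labels are tuples of Young diagrams or of
ideals in minuscule posets. In simply laced types we also find all possible orders in which
the boxes are read. In finite type the crystal is a union of tensor products of minuscule
crystals. For $\widehat{\sl}_e$, $e\geqslant 3$, it is a union of tensor products of the
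crystals computed in \cite{L1} for cyclotomic Cherednik algebras. No other simply laced type
occurs. The restriction on the order is categorical in nature: Fayers, \cite{F}, found
uncountably many orders on boxes that realize the basic crystal of $\widehat{\sl}_e$ on
partitions, and we show that only the two orders by content come from such actions. We do
not classify the orders in the other types (including $\widehat{\sl}_2$). Affine actions of
level zero are covered only by Theorem \ref{Thm:main} and by restriction to subdiagrams of
finite type.

Several of our tools are borrowed. The filtration on Hom spaces is the one behind cellular
bases, see \cite{AST}. The reduction to one family uses the standardization theorem of Dlab
and Ringel, \cite{DR1}. The comparison of leading terms that replaces Losev's Ext vanishing
is in the spirit of \cite{A,BK}. The level by level construction of a graph is familiar from
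differential posets, \cite{Sta}. Representations built from a given colored poset have been
studied extensively, see \cite{P,Str} and the references there. Here the existence of the
poset has to be proved. Covers of Dynkin diagrams appear in a related context in \cite{W2}.

The paper is organized as follows. Sections \ref{S_sl2} and \ref{S_hw} contain the background
and one lemma on Jordan blocks that is used throughout. In Section \ref{S_crystal} we state
and prove the main theorem. Section \ref{S_KM} deals with Kac--Moody actions.

\section{$\sl_2$-categorifications}\label{S_sl2}
\subsection{Definitions and properties}
Let $\K$ be a field. All abelian categories are $\K$-linear, with objects of finite length
and finite dimensional $\Hom$ and $\Ext^1$. We write $[\Cat]$ for the rational Grothendieck
group.

An $\sl_2$-categorification, \cite[5.2]{CR}, consists of biadjoint exact functors $E,F$ on
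$\Cat$ and compatible actions of (possibly degenerate) affine Hecke algebras $H_k$ on their
powers. The operators $e=[E]$, $f=[F]$ must define a locally finite $\sl_2$-action on $[\Cat]$
for which the simples are weight vectors. Let $x\in\End(F)$, the {\it dot}, be the polynomial
generator minus its eigenvalue. Its value $x_N\in\End(FN)$ is nilpotent for every $N$. Let
$x_1,\ldots,x_k$ be the dots on $F^k$, where $x_1$ belongs to the functor applied first. For a
simple $S$ put $h_+(S)=\max\{m\mid E^mS\neq0\}$ and $h_-(S)=\max\{m\mid F^mS\neq 0\}$.
We use the following facts from \cite[3.2 and Section 5]{CR}.
\begin{itemize}
\item[(F1)] $\Cat$ is the direct sum of its weight subcategories $\Cat_w$. For a simple
$S\in\Cat_w$ we have $h_-(S)-h_+(S)=w$.
\item[(F2)] $F^k\cong (F^{(k)})^{\oplus k!}$, compatibly with an action of the symmetric
polynomials in the dots on $F^{(k)}$.
\item[(F3)] $H_k$ has a unique simple module with nilpotent dots. It has dimension $k!$. As a
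$\K[x_1,\ldots,x_k]$-module it is the coinvariant algebra $R_k$, the quotient by the
symmetric polynomials without constant term.
\item[(F4)] If $S$ is simple and $FS\neq0$, then the head and the socle of $FS$ are isomorphic
to the same simple $\tilde fS$. For $h=h_-(S)$ we have $F^{(h)}S\cong\tilde f^hS$.
\end{itemize}
The same facts hold for $E$, with the dot obtained by adjunction, and for $\Cat^{opp}$. They
also hold if the $H_k$ are replaced by nil-Hecke algebras as in \cite{R}.

\subsection{Crystals}\label{SS_crystals}
The operators $\tilde e,\tilde f$ make the set of simples into an $\sl_2$-crystal. The set
$\{+,-\}^n$ is a crystal by the {\it signature rule}. Repeatedly cancel a $-$ against a $+$ to
its right, if all signs between them are already cancelled. The surviving signs have the form
$+\ldots+-\ldots-$. Then $\tilde e$ changes the last surviving $+$ to $-$, and $\tilde f$
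changes the first surviving $-$ to $+$. The result is $0$ if there is no such sign. These
operators do not change the cancelled pairs. We write $h_-(t)$ for the number of surviving
minuses in $t$.

\subsection{A Jordan block}
\begin{Lem}\label{Lem:Jordan}
Let $M\in\Cat_n$, $N\in\Cat$ and $0\leqslant k<n$. Suppose that $\Hom(F^{(k)}M,N)$ has dimension
$1$ and that $V=\Hom(F^{(k+1)}M,FN)$ has dimension $n-k$. Then $x_N$ acts on $V$ by a single
Jordan block. This action coincides with precomposition with $x_1+\ldots+x_{k+1}$.
\end{Lem}
\begin{proof}
Take a nonzero $g:F^kM\to N$ and a simple quotient $S$ of its image. Then $\Hom(M,E^kS)\ne0$, so
$h_+(S)\geqslant k$, and $h:=h_-(S)\geqslant n-k$ by (F1). The nonzero $H_h$-module $\End(F^hS)$
has a subquotient $R_h$, on which $x_1^{h-1}\neq0$. So $x_S^{h-1}\neq0$. Since $FS$ is a quotient
of the image of $Fg$, we get $x_N^{n-k-1}\circ Fg\neq0$.

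The nilpotent operator $x_1+\ldots+x_k$ is zero on the line $\Hom(F^{(k)}M,N)$, so it kills $g$
by (F2). Hence $Fg\circ(x_1+\ldots+x_{k+1})=Fg\circ x_{k+1}=x_N\circ Fg$. By (F2), $Fg$ is a tuple
of elements of $V$. The two commuting operators in the statement agree on each of them. One of
them is not killed by $x_N^{n-k-1}$, so it is a cyclic vector for $x_N$.
\end{proof}

\section{Highest weight categories}\label{S_hw}
\subsection{General definition}
Let $\Cat$ be a highest weight category with poset $\Lambda$ and with simple, standard and
costandard objects $L(\lambda),\Delta(\lambda),\nabla(\lambda)$. Let $\Cat^\Delta,\Cat^\nabla$
consist of the standardly and the costandardly filtered objects. We need only the following
properties. They hold for direct sums of module categories of split quasi-hereditary algebras,
and also for categories such as $\operatorname{Rep}(\operatorname{GL}_n)$, see \cite{BS}.
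\begin{itemize}
\item[(H1)] $L(\lambda)$ is the head of $\Delta(\lambda)$ and the socle of $\nabla(\lambda)$, and
their other composition factors have smaller labels. We have
$\dim\Hom(\Delta(\lambda),\nabla(\mu))=\delta_{\lambda\mu}$.
\item[(H2)] If $\Ext^1(\Delta(\lambda),\Delta(\mu))$ or $\Ext^1(\nabla(\mu),\nabla(\lambda))$ is
nonzero, then $\lambda<\mu$.
\item[(H3)] $M\in\Cat^\Delta$ if and only if $\Ext^1(M,\nabla(\mu))=0$ for all $\mu$, and dually
for $\Cat^\nabla$.
\end{itemize}
Filtration multiplicities are denoted by $(M:\Delta(\mu))$ and $(N:\nabla(\mu))$.

\subsection{Filtrations on Hom spaces}\label{SS_cell}
Let $M\in\Cat^\Delta$, $N\in\Cat^\nabla$. On such objects $\Hom$ is exact in each variable, so
$$\dim\Hom(M,N)=\sum_\mu(M:\Delta(\mu))(N:\nabla(\mu)).$$
For a poset ideal $Z\subset\Lambda$, let $M_Z$ be the largest quotient of $M$, and $N^Z$ the
largest subobject of $N$, whose composition factors have labels in $Z$. By (H2), they are
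obtained by keeping exactly the filtration factors with labels in $Z$. So $\Hom(M_Z,N^Z)$ is
the space of maps whose image has labels in $Z$.

Refine the order to a linear one. These subspaces then form a filtration of $\Hom(M,N)$ whose
{\it layer} at $\mu$ is
$$\Hom(M,\nabla(\mu))\otimes\Hom(\Delta(\mu),N).$$
The filtration and this description of its layers are functorial in $M$ and $N$.

\subsection{Families}
Suppose that $\Cat$ has an $\sl_2$-categorification such that $E,F$ preserve $\Cat^\Delta$. By
adjunction and (H3) they preserve $\Cat^\nabla$, and
\begin{equation}\label{eq:adj}
(E\nabla(\mu):\nabla(\lambda))=(F\Delta(\lambda):\Delta(\mu)),\quad
(F\nabla(\lambda):\nabla(\mu))=(E\Delta(\mu):\Delta(\lambda)).
\end{equation}
Write $\lambda\rightsquigarrow\mu$ if $\Delta(\mu)$ occurs in $E\Delta(\lambda)$ or in
$F\Delta(\lambda)$. A {\it family} is a strongly connected component of this oriented graph.
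By (\ref{eq:adj}), passing to $\Cat^{opp}$ reverses the arrows.

The matrices of $e,f$ in the standard basis are non-negative and the action is locally finite.
So only finitely many labels can be reached from a given one. Also, every family is a
subcrystal. Indeed, if $\tilde fL(\lambda)=L(\mu)$, then $F\Delta(\lambda)$ surjects onto $L(\mu)$
and $E\Delta(\mu)$ surjects onto $L(\lambda)$, whence
$\lambda\rightsquigarrow\mu\rightsquigarrow\lambda$.

\section{Structure of the crystal}\label{S_crystal}
\subsection{Main result}
\begin{Thm}\label{Thm:main}
Let $\Cat$ be a highest weight category with an $\sl_2$-categorification such that $E,F$ preserve
$\Cat^\Delta$. For each family $\Omega$ there are a unique $n\geqslant0$ and a unique bijection
$\sigma:\{+,-\}^n\to\Omega$ with the following properties.
\begin{enumerate}
\item Both $(F\Delta(\sigma(t)):\Delta(\sigma(t')))$ and $(E\Delta(\sigma(t')):\Delta(\sigma(t)))$
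equal $1$ if $t'$ is obtained from $t$ by changing one $-$ to $+$. Otherwise both are $0$.
\item $\sigma(\ldots+\ldots-\ldots)<\sigma(\ldots-\ldots+\ldots)$, where the remaining entries agree.
\end{enumerate}
The map $t\mapsto L(\sigma(t))$ is an isomorphism of $\{+,-\}^n$ onto a subcrystal of the crystal
of $\Cat$.
\end{Thm}

Under the axioms of \cite{L1}, the families are the sets $\Lambda_a$ of that paper by (HWC2).
Further, $\sigma$ and $\sigma_a$ differ by a permutation of the entries, which is trivial by
(2), (HWC1), (HWC3) and (HWC4). So Theorem \ref{Thm:main} contains \cite[Theorem 5.1]{L1}.

\begin{Ex}\label{Ex:Nakayama}
Let $A$ be the Nakayama algebra whose projectives have composition series $P_1=(1,2,3,1)$,
$P_2=(2,3,1)$, $P_3=(3,1)$, read from the top. It is quasi-hereditary for $1<2<3$, with standard
modules $L_1,L_2,P_3$. The module $P_1$ is also the injective hull of $L_1$, and
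$\End(P_1)=\K[x]/(x^2)$. Put $\Cat_0=A\text{-mod}$ and $\Cat_{\pm2}=\operatorname{Vect}$. The
biadjoint functors $P_1\otimes\bullet$ and $\Hom(P_1,\bullet)$ form an $\sl_2$-categorification,
with the same natural transformations as in the minimal categorification of the three
dimensional module. They preserve $\Cat^\Delta$.

Here $\Delta(2)$ occurs in $P_1$ but is killed by $E$ and $F$, so (HWC2) fails. The label $2$ is a
family by itself, while $1$ and $3$ lie in one family. Since $\Ext^1(\Delta(1),\Delta(2))$ and
$\Ext^1(\Delta(2),\Delta(3))$ are nonzero, no highest weight order with these standard objects
separates the two families.

The remaining hypothesis cannot be dropped from the theorem, even if multiplicities are read in
$[\Cat]$. Take $\Cat_{\pm1}=A\text{-mod}$ with the orders $2<1<3$ and $3<1<2$, and let $E,F$ be
the identity functors between them. The standard modules are $(1,2),(2),(3,1)$ and
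$(1),(2,3,1),(3)$, respectively. Expressing each basis through the other, we find a single
family with six elements.
\end{Ex}

\subsection{Preliminary considerations}
By Example \ref{Ex:Nakayama}, we cannot isolate a family using poset ideals. We use exact
subcategories instead.

\begin{Lem}\label{Lem:restrict}
Let $\Lambda'\subset\Lambda$ be a finite set such that no arrow $\rightsquigarrow$ leaves it.
There is a highest weight category $\Cat'$ with poset $\Lambda'$ and with an
$\sl_2$-categorification preserving standard filtrations, whose standard multiplicities and
crystal are the restrictions of those of $\Cat$.
\end{Lem}
\begin{proof}
Let $\mathcal D$ consist of the objects filtered by the $\Delta(\lambda)$, $\lambda\in\Lambda'$.
It is stable under $E,F$. The standardization theorem, \cite[Theorem 2 and its proof]{DR1},
provides $P\in\mathcal D$ with the following properties. We have $\Ext^1(P,\mathcal D)=0$, and each
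object of $\mathcal D$ is a quotient of an object of $\operatorname{add}P$ with kernel in
$\mathcal D$. The category $\Cat'$ of finite dimensional right $\End(P)$-modules is highest weight
with standard objects $\pi\Delta(\lambda)$, $\lambda\in\Lambda'$, where $\pi=\Hom(P,\bullet)$.
Taking a presentation of $M$ by $\operatorname{add}P$, we get
\begin{equation}\label{eq:ff}
\Hom(M,N)\xrightarrow{\sim}\Hom(\pi M,\pi N),\qquad M\in\mathcal D,\ N\in\Cat.
\end{equation}

The objects of $\operatorname{add}P$ are those $Q\in\mathcal D$ with $\Ext^1(Q,\mathcal D)=0$. So $E,F$
preserve $\operatorname{add}P$. View $\Cat'$ as the category of contravariant linear functors $\phi$
from $\operatorname{add}P$ to finite dimensional vector spaces, and put $E\phi=\phi\circ F$,
$F\phi=\phi\circ E$. These functors are exact and biadjoint, inherit the Hecke actions, and
commute with $\pi$. So they define a categorification with the required multiplicities.

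Let $\lambda\in\Lambda'$ and let $\theta:\Delta(\lambda)\to L(\lambda)$ be the projection. By
(\ref{eq:ff}), the socle of $\pi L(\lambda)$ is the simple object $L'(\lambda)$ of $\Cat'$, and it is
the image of $\pi\theta$. Put $h=h_-(L(\lambda))$ and $L(\nu)=\tilde f^hL(\lambda)$, so that
$\nu\in\Lambda'$. Since $F^h\theta\neq0$, (\ref{eq:ff}) gives $F^hL'(\lambda)\neq0$. This object embeds
into $\pi F^hL(\lambda)=(\pi L(\nu))^{\oplus h!}$, which is killed by $F$. Hence $h_-(L'(\lambda))=h$
and $\tilde f^hL'(\lambda)=L'(\nu)$. These data determine the crystal.
\end{proof}

Apply the lemma to the set of labels reachable from $\Omega$. In $(\Cat')^{opp}$ no arrow leaves
$\Omega$, so we can apply the lemma again and take the opposite category once more. By
(\ref{eq:adj}) and (F4), the multiplicities and the crystal on $\Omega$ are unchanged. So for the
rest of this section we assume that $\Lambda=\Omega$.

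Let $\lambda_0$ be a label of maximal weight $n$ and put $T_k=F^{(k)}\Delta(\lambda_0)$. Labels of
weight $n-2k$ are said to have {\it level} $k$. The classes $[T_k]$ span a submodule of $[\Cat]$, with
\begin{equation}\label{eq:T}
f[T_k]=(k+1)[T_{k+1}],\qquad e[T_{k+1}]=(n-k)[T_k].
\end{equation}
Every label is reachable from $\lambda_0$, so every label of level $k$ occurs in a standard
filtration of $T_k$. In particular, $\lambda_0$ is the only label of level $0$, and
$L:=\Delta(\lambda_0)=\nabla(\lambda_0)$. The same argument in $\Cat^{opp}$ shows that every label of
level $k$ occurs in a costandard filtration of $T_k$.

\subsection{Multiplicities}
\begin{Prop}\label{Prop:cube}
The labels of level $k$ can be identified with the $k$-element subsets of $\{1,\ldots,n\}$ so that
the following holds. The numbers $a(t,\mu)=(F\Delta(t):\Delta(\mu))$ and
$b(t,\mu)=(E\Delta(\mu):\Delta(t))$ equal $1$ if $\mu$ is obtained by adding one element to $t$, and
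equal $0$ otherwise.
\end{Prop}
\begin{proof}
{\it Step 1.} We show by induction that $(T_k:\Delta(t))=1$ for all $t$ of level $k$. Assume this for
some $k<n$. By (\ref{eq:T}), the space $V=\Hom(T_{k+1},F\nabla(t))$ has dimension $n-k$, so Lemma
\ref{Lem:Jordan} applies. Consider a nonzero layer
$$\Hom(T_{k+1},\nabla(\mu))\otimes\Hom(\Delta(\mu),F\nabla(t)).$$
One of the two equal operators in the lemma acts through the first factor, and the other through
the second. So they are scalar on the layer, and hence zero. A subquotient of a Jordan block with
zero action has dimension at most $1$. So both factors are lines.

The first factor is nonzero for every $\mu$ of level $k+1$. The second has dimension $b(t,\mu)$ by
(\ref{eq:adj}), and it is nonzero for some $t$ because $\nabla(\mu)$ occurs in $FT_k$. This completes
the induction. It also shows that $b(t,\mu)\leqslant1$ and $\sum_\mu b(t,\mu)=n-k$. Passing to
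$\Cat^{opp}$, we get $(T_k:\nabla(t))=1$, $a(t,\mu)\leqslant1$ and $\sum_\mu a(t,\mu)=n-k$.

{\it Step 2.} We show that $a=b$, again by induction on the level $k$ of $t$. By (\ref{eq:T}) and
Step 1, $\sum_sa(s,t)=k$. The diagonal entry of $ef-fe$ at $t$ gives
$$\sum_\mu a(t,\mu)b(t,\mu)=n-2k+\sum_sa(s,t)b(s,t)=n-k.$$
Together with Step 1 this forces $a(t,\mu)=b(t,\mu)$. If this number is $1$, call $t$ a predecessor
of $\mu$ and $\mu$ a successor of $t$. The other entries of $ef-fe$ show that two distinct labels of
the same level have as many common successors as common predecessors.

{\it Step 3.} Number the $n$ labels of level $1$ arbitrarily. Suppose that the identification has
been made up to level $k\geqslant1$. A label $\mu$ of level $k+1$ has $k+1$ predecessors, and any two
of them share $k-1$ elements by Step 2. So either they are all the $k$-subsets of a $(k+1)$-set, or
$k\geqslant2$ and they have the form $R\cup\{j_0\},\ldots,R\cup\{j_k\}$. In the second case replace one
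element of $R$ by $j_0$. The resulting set $R'$ lies in exactly one predecessor of $\mu$. So
$(F^2\Delta(R'):\Delta(\mu))=1$, whereas this number is even by (F2).

Thus $\mu$ determines a $(k+1)$-set. Every $(k+1)$-set arises exactly once, because two of its
$k$-subsets have exactly one common successor.
\end{proof}

\subsection{The order}
\begin{Prop}\label{Prop:order}
For a suitable numbering of the labels of level $1$, we have $t\setminus\{j'\}<t\setminus\{j\}$
whenever $j<j'$ are elements of $t$.
\end{Prop}
\begin{proof}
We may assume $n\geqslant 2$. By Lemma \ref{Lem:Jordan}, $\End(FL)$ is a single Jordan block for $x$.
Its subspaces attached to poset ideals in Subsection \ref{SS_cell} are stable, hence nested. Two
incomparable labels of level $1$ would give two subspaces that are not nested. So we can number
these labels so that $\{1\}<\ldots<\{n\}$.

Fix a linear refinement of the order and a subset $t$ with $k\geqslant2$ elements. Let $p+q=k$ with
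$p,q\geqslant1$. Let $A$ consist of the $p$ smallest elements of $t$, and let $B$ consist of the $q$
elements $j\in t$ for which $t\setminus\{j\}$ is smallest. It is enough to prove that
$A\cap B=\varnothing$. Indeed, the claimed inequalities then hold in every linear refinement, and so
in the original order.

The space
$$W=\Hom(F^kL,\nabla(t))=\Hom(F^{k-1}L,E\nabla(t))$$
has dimension $k!$, so $W^*\cong R_k$ by (F3). Let $Q$ be the quotient of $FL$ with standard labels
$\{j\}$, $j\leqslant\max A$. Let $S$ be the subobject of $E\nabla(t)$ with costandard labels
$t\setminus\{j\}$, $j\in B$. The dot preserves the standard filtration of $Q$ and is zero on its factors.
Exactly $p$ of these factors contribute to $W'=\Hom(F^{k-1}Q,\nabla(t))$. So $W'$ is killed by $x_1^p$.
Since $\dim W'=p\,(k-1)!=\dim R_k/(x_1^p)$, we get $W'=\ker x_1^p$. In the same way,
$W''=\Hom(F^{k-1}L,S)$ equals $\ker x_k^q$. Now $W'\cap W''=\Hom(F^{k-2}Q,S)$, and so
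$$\dim R_k/(x_1^p,x_k^q)=(k-2)!\,(pq-|A\cap B|).$$
On the other hand, $R_k$ is free of rank $(k-2)!$ over its subalgebra
$$\K[x_1,x_k]\big/\big(x_1^k,\ x_1^{k-1}+x_1^{k-2}x_k+\ldots+x_k^{k-1}\big).$$
Both relations lie in $(x_1^p,x_k^q)$ because $p+q=k$. So the dimension is $(k-2)!\,pq$.
\end{proof}

\subsection{Proof of the main theorem}
Identify a sequence of signs with the set of positions of its pluses. Propositions
\ref{Prop:cube} and \ref{Prop:order} give a bijection $\sigma$ satisfying (1) and (2). Property (1)
determines $\sigma$ up to a permutation of the positions, and (2) fixes the permutation. We omit
$\sigma$ from the notation and identify $[\Cat]$ with $(\Q^2)^{\otimes n}$ by
$[\Delta(t)]=v_{t_1}\otimes\ldots\otimes v_{t_n}$.

Define $u_t$ by modifying this monomial: in each cancelled pair of positions, replace
$v_-\otimes v_+$ by the invariant $v_-\otimes v_+-v_+\otimes v_-$. By (2), $u_t$ equals $[\Delta(t)]$
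plus lower terms. So the bases $u_t$ and $[L(t)]$ are related by a unitriangular matrix. For
$h=h_-(t)$ we have
$$f^hu_t=h!\,u_{\tilde f^ht},\qquad f^{h+1}u_t=0.$$
As $\tilde f^h$ is injective on the sequences with $h_-=h$, the kernel of $f^{m+1}$ is spanned by the
$u_t$ with $h_-(t)\leqslant m$. By (F4) and the same argument, it is also spanned by the $[L(t)]$ with
$h_-(L(t))\leqslant m$. Comparing leading terms, we get $h_-(L(t))=h_-(t)$ for all $t$.

Let $h=h_-(t)$. Then $[L(t)]$ is a combination of the $u_s$ with $s\leqslant t$, $h_-(s)\leqslant h$ and
$s$ of the same weight as $t$. Applying $f^h$, we see that $[\tilde f^hL(t)]$ is a combination of the
$u_{\tilde f^hs}$ for such $s$ with $h_-(s)=h$. By unitriangularity,
$\tilde f^hL(t)=L(\tilde f^hs)$ for one of them, say $s=s(t)$. The map $t\mapsto s(t)$ is an injective
self-map of a finite poset with $s(t)\leqslant t$. So it is the identity.

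Hence the two crystal structures have the same function $h_-$ and the same ends of strings. So
they coincide. \qed

\section{Application to Kac--Moody actions}\label{S_KM}
\subsection{Statement}
Let $\g$ be a Kac--Moody algebra with a finite connected Dynkin diagram $I$, linearly independent
simple roots $\alpha_i$, and Cartan matrix $a_{ij}=\langle\alpha_j,h_i\rangle$. Let $\Cat$ be a highest
weight category with a $\g$-categorification with nilpotent dots, \cite{R}. We use the following
parts of this structure. The category is a direct sum of weight subcategories, and each pair
$E_i,F_i$ is an $\sl_2$-categorification that shifts the weights by $\pm\alpha_i$. Let $y_i$ be the dot
on $F_i$. For $i\neq j$ there is an isomorphism $F_iE_j\cong E_jF_i$ commuting with $y_i$. If
$a_{ij}=a_{ji}=-1$, there are morphisms $\tau:F_iF_j\to F_jF_i$ and $\tau:F_jF_i\to F_iF_j$ that commute
with the dots and satisfy
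\begin{equation}\label{eq:tau}
\tau^2=\beta_iy_i+\beta_jy_j\quad\text{for some }\beta_i,\beta_j\in\K^\times.
\end{equation}

We assume that all $E_i,F_i$ preserve $\Cat^\Delta$ and that
\begin{equation}\label{eq:sym}
(F_i\Delta(\lambda):\Delta(\mu))=(E_i\Delta(\mu):\Delta(\lambda))\quad\text{for all }i,\lambda,\mu.
\end{equation}
This is a consequence of (HWC2). By (\ref{eq:adj}), it also holds whenever
$[\Delta(\lambda)]=[\nabla(\lambda)]$ for all $\lambda$, for instance if $\Cat$ has a duality fixing the
simples. Draw an edge $\lambda\xrightarrow{i}\mu$ if the number (\ref{eq:sym}) is nonzero. Then $\mu$ is a
successor of $\lambda$, and $\lambda$ is a predecessor of $\mu$. Let $\Gamma$ be a connected component of this
graph with at least one edge. We assume that it has a vertex without predecessors. This is
automatic if the weights are bounded above, or if $\g$ has finite type.

Let $\tilde I$ be the tree with vertices colored by $I$ in which a vertex of color $j$ has $-a_{ij}$
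neighbors of color $i\neq j$ and none of color $j$. For simply laced $\g$ it is the universal cover
of $I$. Elements of a poset $\Po$ with a coloring $c:\Po\to I$ will be called {\it boxes}. A box $p$ is
addable (removable) for a finite ideal $\lambda$ if adding (removing) it gives another ideal, denoted by
$\lambda+p$ ($\lambda-p$). Let $J(\Po)$ be the graph of finite ideals, with edges
$\lambda\xrightarrow{c(p)}\lambda+p$.

\begin{Thm}\label{Thm:KM}
Under these assumptions the following holds.
\begin{enumerate}
\item $\Gamma\cong J(\Po_1\sqcup\ldots\sqcup\Po_\ell)$, where $J(\Po_a)$ is the graph of weights of a
minuscule representation for $\tilde I$, with highest weight $\omega_{v_a}$ and with colors projected to
$I$. The tree $\tilde I$ is $A_n,D_n,E_6,E_7$ or the line $\Z$. In the last case the ideals of $\Po_a$
are the Young diagrams.
\item There is a relation $\prec$ on incomparable boxes of equal color such that, for all $\lambda$, the
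operators $\tilde e_i,\tilde f_i$ act on $L(\lambda)$ as follows. List the addable and removable boxes of
color $i$ in increasing order, write $-$ for an addable box and $+$ for a removable one, and apply the
signature rule.
\item Let $\g$ be simply laced of finite type. After renumbering the $\Po_a$, we have $p\prec p'$ for
$p\in\Po_a$, $p'\in\Po_b$ if and only if $a<b$. So the bijection in (1) identifies the crystal with
$B(\omega_{v_1})\otimes\ldots\otimes B(\omega_{v_\ell})$.
\item Let $\g=\widehat{\sl}_e$, $e\geqslant3$. For $p\in\Po_a$ put
$\cont(p)=v_a+\operatorname{column}(p)-\operatorname{row}(p)$. One can change the $v_a$ by multiples of $e$,
renumber the $\Po_a$, divide them into consecutive groups, and give each group a sign $\varepsilon$, so
that the following holds for $p\in\Po_a$, $p'\in\Po_b$. If $a,b$ are in different groups, then $p\prec p'$ if
and only if $a<b$. If they are in the same group, then $p\prec p'$ if and only if
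$(\varepsilon\cont(p),a)<(\varepsilon\cont(p'),b)$ lexicographically.
\end{enumerate}
\end{Thm}

By (1), the cases (3) and (4) exhaust the simply laced types. Every crystal in (3) occurs, in
Webster's categories, \cite{W1,LW}. In (4) the crystal is the tensor product of the crystals of the
groups. Each factor is Uglov's Fock space crystal, \cite{U}, or its transpose. By \cite{L1} it is the
crystal of a cyclotomic Cherednik category $\mathcal O$ with $\kappa=\pm1/e$.

\begin{Ex}
Condition (\ref{eq:sym}) cannot be omitted here. Let $\K$ be algebraically closed and take the minimal
categorification of the adjoint representation of $E_8$. Its nonzero weight categories are
$\operatorname{Vect}$, and its zero weight category is $R\text{-mod}$ for a finite dimensional algebra $R$.
Put $M=\bigoplus_mR/\operatorname{rad}^mR$, with $m$ running up to the Loewy length. Then $\End(M)$ is
quasi-hereditary, \cite{DR2}. The sum of $\operatorname{add}M$ and the nonzero weight categories is stable
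under the action. Passing to modules, as in Lemma \ref{Lem:restrict}, we get a nontrivial $E_8$-action on
a highest weight category. It preserves standard filtrations, since all $E_i,F_i$ take projective values.
\end{Ex}

\subsection{Construction of the boxes}
By Theorem \ref{Thm:main} and (\ref{eq:sym}), the edges of one color $i$ form a disjoint union of cubes, the
$i$-families. The relations $[e_i,f_j]=\delta_{ij}h_i$ give two more properties.
\begin{itemize}
\item[(G1)] For $\lambda\neq\lambda'$, the number of $\kappa$ with $\lambda\xrightarrow{i}\kappa$,
$\lambda'\xrightarrow{j}\kappa$ equals the number of $\rho$ with $\rho\xrightarrow{j}\lambda$,
$\rho\xrightarrow{i}\lambda'$.
\item[(G2)] The number of $i$-successors of $\lambda$ minus the number of its $i$-predecessors is
$\langle\wt\lambda,h_i\rangle$.
\end{itemize}
Fix a vertex without predecessors. By (G1) and induction, the set of vertices reachable from it is closed
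under taking predecessors, so it is all of $\Gamma$. The length of a path to a vertex is determined by the
weight. We call it the {\it depth}.

\begin{Prop}\label{Prop:poset}
We have $\Gamma\cong J(\Po)$ for a colored poset $\Po$ with finite principal ideals and with the following
properties.
\begin{itemize}
\item[(P1)] A box has at most two upper and at most two lower covers. If $q$ has two upper covers, then a
unique box $q^+$ covers both, and $c(q^+)=c(q)$. Each box with two lower covers is $q^+$ for a unique $q$.
\item[(P2)] Let $N(p)$ consist of the lower covers of $p$ and of the boxes whose only lower cover is $p$. Then
$N(p)$ has $-a_{i,c(p)}$ boxes of color $i\neq c(p)$ and none of color $c(p)$.
\end{itemize}
\end{Prop}
\begin{proof}
Suppose that we have constructed the boxes whose principal ideals have size $\leqslant d$, and have identified
the part of $\Gamma$ of depth $\leqslant d$ with the graph of ideals of size $\leqslant d$.

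{\it Step 1.} By (G1), two ideals of size $d$ have exactly one common successor if they share $d-1$ boxes, and
none otherwise. A vertex $\kappa$ of depth $d+1$ cannot have three predecessors $\rho+p_1,\rho+p_2,\rho+p_3$.
Indeed, comparing weights we see that two of the $p_a$ have the same color $i$. The corresponding ideals have a
common successor in their $i$-family, which must be $\kappa$. Then all six edges have color $i$, and this is
impossible in a cube.

It follows that if $\kappa$ has several predecessors, then they all lie in one ideal $\nu(\kappa)$ of size $d+1$.
By (G1), an edge from $\nu(\kappa)-p$ to $\kappa$ has color $c(p)$. If $\kappa$ has a single predecessor $\lambda$,
we adjoin a new box $p$, greater than exactly the boxes of $\lambda$ and colored as the edge, and put
$\nu(\kappa)=\lambda+p$.

For every $\lambda$ of size $d$ and every addable box $p$ of the enlarged poset, some successor $\kappa$ of
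$\lambda$ has $\nu(\kappa)=\lambda+p$. So the number $\epsilon_i(\lambda)$ of $i$-successors minus the number of
addable $i$-boxes is non-negative. It is zero for $|\lambda|<d$.

{\it Step 2.} For an antichain $A$, let $\langle A\rangle$ be the ideal it generates, and let $\chi_A(\lambda)$ be
$1$ if $A\subset\lambda$ and $0$ otherwise. Let $l_i(A)$ count the $i$-boxes whose set of lower covers is $A$. Let
$u_i(A)$ count the $i$-boxes covered by every element of $A$, with $u_i(\varnothing)=0$. By inclusion--exclusion,
the number of addable $i$-boxes minus the number of removable ones is
\begin{equation}\label{eq:count}
\sum_A\big(l_i(A)-(-1)^{|A|}u_i(A)\big)\chi_A-2\sum_{c(p)=i}\chi_{\{p\}}.
\end{equation}
The $\chi_A$ with $|\langle A\rangle|\leqslant d$ are linearly independent on the ideals of size $\leqslant d$. If
$|\langle A\rangle|=d$, then $\chi_A$ is there the indicator function of $\langle A\rangle$. So for
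$|\langle A\rangle|\leqslant d$ property (G2) gives
\begin{equation}\label{eq:coeff}
l_i(A)-(-1)^{|A|}u_i(A)+\epsilon_i(\langle A\rangle)=
\begin{cases}2\delta_{i,c(p)}-a_{i,c(p)},&A=\{p\},\\0,&|A|\geqslant2.\end{cases}
\end{equation}
For $|A|=3$ all three terms are non-negative, so they vanish. Therefore $u_i(A)=0$ for all $|A|\geqslant3$, and
then $l_i(A)=\epsilon_i(\langle A\rangle)=0$ as well. Taking $A=\{p\}$ and $i=c(p)$, we see that $p$ covers no box
of its own color.

{\it Step 3.} Suppose that some $\epsilon_i$ is nonzero. Then there is an ideal $\nu$ of size $d+1$ such that some
$\nu-p_3$ has two successors $\kappa$ with $\nu(\kappa)=\nu$. They have further predecessors $\nu-p_1$ and
$\nu-p_2$, respectively. By uniqueness of common successors, $p_1\neq p_2$, and the common successor of
$\nu-p_1,\nu-p_2$ is a third vertex. Thus $\epsilon_{c(p_a)}(\nu-p_a)>0$ for $a=1,2,3$.

By Step 2, the maximal boxes of $\nu-p_a$ are exactly the two $p_b$ with $b\neq a$, and both cover a box $q_a$ of
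color $c(p_a)$. As $p_a$ does not cover $q_a$, the $q_a$ are distinct. Each $p_b$ has at most two lower covers,
so these are the $q_a$ with $a\neq b$. By (\ref{eq:coeff}), they both cover some box $t_b$. The $q_a$ form an
antichain generating an ideal of size $\leqslant d$, so no box is covered by all three. Hence the $t_b$ are
distinct. We can now repeat the argument with $(q,t)$ in place of $(p,q)$, and descend forever inside the finite
set $\nu$. This is a contradiction.

So all $\epsilon_i$ vanish. For each $\nu$ of size $d+1$, every $\nu-p$ then has exactly one successor over $\nu$,
and any two of the $\nu-p$ share it. This extends the isomorphism to depth $d+1$.

{\it Step 4.} In the limit, (\ref{eq:coeff}) holds for all nonempty $A$, with $\epsilon_i=0$. This gives (P2). It
also gives (P1), once we know that two boxes $q,q'$ cannot have the same pair of upper covers. If they did, then
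(\ref{eq:coeff}) for $A=\{q,q'\}$ would produce two boxes with upper covers $q,q'$, and we would again descend
forever.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:KM}(1)]
Let $\Po_a$ be a connected component of $\Po$. By (P1) and induction, it is graded and has a unique minimal box.
There are finitely many components by (G2).

{\it Step 1.} We lift $c$ to a map $\tilde c:\Po_a\to\tilde I$ that sends each $N(p)$ bijectively onto the neighbors
of $\tilde c(p)$ and satisfies $\tilde c(q^+)=\tilde c(q)$. Choose any lift $v_a$ for the minimal box and proceed by
induction on the rank. Once the lower covers of $p$ are mapped to distinct neighbors of $\tilde c(p)$, we extend the
map to $N(p)$ using (P2). On boxes with two lower covers it is given by $\tilde c(q^+)=\tilde c(q)$.

To continue the induction we need two upper covers of a box $q$ to have distinct images. For an upper cover $p$ of
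$q$ put $\iota(p)=p$ if $p\in N(q)$, and $\iota(p)=t$ if $p=t^+$. Then $\iota$ is an injection into $N(q)$ that
preserves $\tilde c$, which proves the claim. It also shows that two distinct neighbors of $q$ in the Hasse diagram
have the same image only if they have the form $t,t^+$.

{\it Step 2.} We claim that incomparable boxes $p,p'\in\Po_a$ have different images. Take a maximal common lower
bound $p_0$ and saturated chains $p_0<p_1<\ldots<p$ and $p_0<p'_1<\ldots<p'$. No $p_m$ is $\geqslant p'_1$. The box
$p_0^+$ exists and is $\geqslant p_1'$. Suppose that $p_{m-1}^+$ exists and is $\geqslant p'_1$, and that $p_m\neq p$.
Then $p_{m-1}^+\neq p_{m+1}$. So $p_m$ has two upper covers, and $p_m^+>p_{m-1}^+\geqslant p'_1$. By induction,
$p_{m+1}\neq p_{m-1}^+$ for all $m$, and similarly for the second chain. By Step 1, the path from $p$ through $p_0$
to $p'$ maps to a path without backtracking in the tree $\tilde I$. So its ends are different.

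{\it Step 3.} Put $\widetilde{\wt}\,\lambda=\omega_{v_a}-\sum_{p\in\lambda}\alpha_{\tilde c(p)}$ for
$\lambda\in J(\Po_a)$. By Step 2 this weight determines $\lambda$. Also, for each $u\in\tilde I$ at most one box over
$u$ is addable or removable: if two such boxes are comparable, then one covers the other, contrary to (P2). Formula
(\ref{eq:count}) for the coloring $\tilde c$, together with Step 1, shows that
$\langle\widetilde{\wt}\,\lambda,h_u\rangle$ is $1$, $-1$ or $0$ according as there is an addable box, a removable box,
or neither. So the simple reflection $s_u$ adds or removes this box. Hence $J(\Po_a)$ is the graph of the Weyl group
orbit of $\omega_{v_a}$, and this weight is minuscule.

In particular, no real root has coefficient greater than $1$ at $v_a$. An affine subdiagram of $\tilde I$ would have
real roots with arbitrarily large coefficients, and reflecting along a path to $v_a$ would give a contradiction. So
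all finite subtrees have finite type. If $\tilde I$ is finite, it is not $E_8$, which has no minuscule weights. If it
is infinite, then each color occurs infinitely often, so it is the line. The fundamental weights of the line give
Young's lattice.
\end{proof}

\subsection{The order on boxes}
By Theorem \ref{Thm:main}, the addable and removable $i$-boxes of $\lambda$ are linearly ordered. This order is
constant on the $i$-family and gives the crystal by the signature rule. If $p,p'$ are both addable, then $p$ comes
first if and only if $\lambda+p<\lambda+p'$. So Theorem \ref{Thm:KM}(2) follows from the next lemma. Below we use
repeatedly that ideals in one $i$-family have the same boxes of all other colors.

\begin{Lem}\label{Lem:indep}
Let $p,p'$ be addable $i$-boxes of $\lambda$. Whether $\lambda+p<\lambda+p'$ does not depend on $\lambda$.
\end{Lem}
\begin{proof}
Every such $\lambda$ is obtained from the smallest one by adding boxes. So it suffices to compare $\lambda$ and
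$\lambda+q$, and we may assume that $c(q)=j\neq i$. Let $\lambda$ have level $k$ in its $i$-family, and let $\lambda_0$
be the label of level $0$. Put $T=F_i^{(k+1)}\Delta(\lambda_0)$ and $N=F_i\nabla(\lambda+q)$. The only costandard label
of $E_j\nabla(\lambda+q)$ in this family is $\lambda$. Hence
$$V:=\Hom(F_jT,N)\cong\Hom(T,F_iE_j\nabla(\lambda+q))\cong\Hom(T,F_i\nabla(\lambda)),$$
compatibly with the dot $y_i$ on the targets. By Lemma \ref{Lem:Jordan}, $V$ is a single Jordan block.

Let $Z,Z'$ be ideals of $\Lambda$. The subspaces $\Hom(F_j(T_Z),N)$ and $\Hom(F_jT,N^{Z'})$ are stable under $y_i$, so
they are nested. Their dimensions count the addable $i$-boxes $r$ of $\lambda$ with $\lambda+r\in Z$, and those with
$\lambda+q+r\in Z'$, respectively. Their intersection is $\Hom(F_j(T_Z),N^{Z'})$, and its dimension counts the $r$
satisfying both conditions. So these two sets of boxes are nested. If $\lambda+p<\lambda+p'$ and
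$\lambda+q+p'<\lambda+q+p$, then the ideals generated by $\lambda+p$ and by $\lambda+q+p'$ violate this.
\end{proof}

From now on $\g$ is simply laced. A {\it domino} is a pair of boxes one of which covers the other. By (P2), their
colors are adjacent.

\begin{Prop}\label{Prop:domino}
Let $\{p,r_0\}$ and $\{p_0,r\}$ be dominoes with $c(p)=c(p_0)=i$ and $c(r)=c(r_0)=j$. Suppose that each box of the first
is incomparable to each box of the second. Then $p\prec p_0$ if and only if $r_0\prec r$.
\end{Prop}
\begin{proof}
{\it Step 1.} Remove the four boxes from the ideal that they generate. Put $r_0$ back if $r_0<p$, and put $p_0$ back if
$p_0<r$. We get an ideal $\lambda$ for which $p$ and $r$ are addable. Adding $p$ either makes $r_0$ addable or stops it
from being removable. Since $a_{ji}=-1$, property (G2) shows that no other $j$-box changes its status. The same holds
for $r$ and $p_0$.

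Put $\mu=\lambda+p+r$. Precomposition with $\tau$ gives maps $s:U\to U'$ and $s':U'\to U$ between the lines
$$U=\Hom(F_jF_i\Delta(\lambda),\nabla(\mu)),\qquad U'=\Hom(F_iF_j\Delta(\lambda),\nabla(\mu)).$$
By (\ref{eq:tau}), $s's$ is nilpotent, so at most one of $s,s'$ is nonzero. We will prove that
\begin{equation}\label{eq:ss}
r_0\prec r\ \Rightarrow\ s\neq0,\qquad r\prec r_0\ \Rightarrow\ s'\neq0.
\end{equation}
Exchanging $i$ and $j$, we then get $p_0\prec p\Rightarrow s'\neq0$ and $p\prec p_0\Rightarrow s\neq0$. The proposition
follows.

{\it Step 2.} Suppose that $r_0$ covers $p$. Let $\lambda+p$ have level $k$ in its $j$-family, let $\lambda_0$ be the label
of level $0$, and let $d$ be the number of addable $j$-boxes of $\lambda+p$. Put $N=F_j^{(k+1)}\nabla(\lambda_0)$ and
$$V=\Hom(F_jF_i\Delta(\lambda),N),\qquad V'=\Hom(F_iF_j\Delta(\lambda),N).$$
The nonzero layers of $V$ are lines. They have labels $\lambda+p+r'$, where $r'$ runs over these $d$ boxes in the order
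$\prec$. The same holds for $V'$, with $r'=r_0$ omitted. Let $V_m,V'_m$ be the filtration terms of dimension $m$.

Only the factor $\Delta(\lambda+p)$ of $F_i\Delta(\lambda)$ contributes to $V$. So $y_i$ is zero on $V$, and
$V\cong\Hom(F_j\Delta(\lambda+p),N)$. By Lemma \ref{Lem:Jordan} for $\Cat^{opp}$, the space $V$ is a single Jordan block
for $y_j$. The maps $\varphi:V\to V'$ and $\varphi':V'\to V$ induced by $\tau$ commute with $y_j$. By (\ref{eq:tau}),
$\varphi'\varphi=\beta_jy_j$ has rank $d-1=\dim V'$. So $\varphi$ is surjective, $\varphi'$ is injective, and $V'$ is a
single Jordan block too. The filtration terms are stable under $y_j$, so they are the kernels of its powers. Therefore
$$\varphi(V_m)=V'_{m-1},\qquad\varphi'(V'_m)=V_m.$$

Let $\mu$ label the $m$th layer of $V$. If $r_0\prec r$, it labels the $(m-1)$st layer of $V'$, so $\varphi$ is nonzero on
the layer at $\mu$. If $r\prec r_0$, it labels the $m$th layer of $V'$, so $\varphi'$ is nonzero on that layer. The maps
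induced on the layers at $\mu$ are $s\otimes1$ and $s'\otimes1$. This proves (\ref{eq:ss}) in the present case.

{\it Step 3.} Suppose that $p$ covers $r_0$. Run Step 2 in $\Cat^{opp}$ for the functors $E_i,E_j$, with the dots and
$\tau$ obtained by adjunction. We now start at $\mu$ and remove boxes, and removing $p$ makes $r_0$ removable. The
relevant order is the reverse of $\prec$, because $\lambda+r-r_0<\lambda$ if and only if $r\prec r_0$. Removing $p$ first
corresponds to the line $\Hom(\Delta(\lambda),E_jE_i\nabla(\mu))=U'$, so $s$ and $s'$ are interchanged as well. We obtain
(\ref{eq:ss}) again.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:KM}(3) and (4)}
Suppose that $I$ is a tree. Then $\tilde I=I$, so $\prec$ only compares boxes from different components $\Po_a,\Po_b$. By
(P2), each box forms a domino with a box of any adjacent color. So each $z\in\Po_b$ is a value of a color preserving map
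$\zeta:I\to\Po_b$ that takes edges to dominoes. By Proposition \ref{Prop:domino} and the connectedness of $\Po_a$, the
validity of $p\prec\zeta(c(p))$ is independent of $p\in\Po_a$. In particular, the validity of $p\prec z$ is independent of
the box $p\in\Po_a$ of color $c(z)$. By symmetry it depends only on the color, and using $\zeta$ again we see that it is
the same for all colors.

So $\prec$ comes from a relation on the components. Choose a box of one fixed color in each component. These boxes are
addable for a common ideal, so the relation is a linear order. Each component contributes at most one sign, and so the
signature rule is Kashiwara's tensor product rule. This proves (3).

Now let $I=\Z/e\Z$ with $e\geqslant3$. Write boxes as (row, column), and call the set of boxes of one content in one
component a {\it diagonal}. Suppose that $q$ has the same color as $z$ and is incomparable to both $z$ and $z+(1,1)$. We
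claim that $q\prec z$ if and only if $q\prec z+(1,1)$. If $q$ lies in another component, or below and to the left of both
boxes, apply Proposition \ref{Prop:domino} to the domino $\{q,q+(1,0)\}$ and to each of the dominoes
$$\{z,\ z+(1,0)\},\qquad\{z+(1,1),\ z+(1,0)\}.$$
Both relations are then equivalent to $q+(1,0)\prec z+(1,0)$. If $q$ lies above and to the right, use $(0,1)$ in place of
$(1,0)$.

Such moves connect all incomparable pairs of boxes on two given diagonals of the same color. This is clear for different
components. In one component, let the contents differ by $m\geqslant3$. Two boxes are incomparable exactly when the box of
smaller content is lower by $1,\ldots,m-1$ rows, and the claim is again clear. So $\prec$ is a relation on diagonals. It is
invariant under raising both contents by $1$. To see this, apply Proposition \ref{Prop:domino} to two horizontal dominoes,
chosen in consecutive rows if they lie in the same component. Finally, any three diagonals of one color contain pairwise
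incomparable boxes, and these are addable for a common ideal. So the diagonals of each color are linearly ordered.

Consider the diagonals of color $0$. Raising the content by $e$ is an order preserving bijection $S$ without fixed points,
and its orbits correspond to the components. If a diagonal lies between $D$ and $SD$, then its orbit interlaces that of
$D$. So the convex hulls of two orbits are equal or disjoint. This divides the components into linearly ordered groups. On
each hull $S^\varepsilon$ is increasing for one sign $\varepsilon$. An interval $[D,S^\varepsilon D)$ in the hull contains
exactly one diagonal from each component of the group. Number these components in the order of those diagonals, and change
the $v_a$ by multiples of $e$ so that the diagonals have content $0$. This gives the order in (4) for the color $0$. By shift
invariance it holds for all colors. \qed

\end{document}
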